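\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Rr}{\mathring{R}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\lb}{\bar\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\W}{\mathcal{W}}
\newcommand{\KN}{\mathbin{\bigcirc\mspace{-15mu}\wedge\mspace{3mu}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The curvature operator of the second kind]{Manifolds with $(n+\frac{n-2}{n})$-positive curvature operator of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C20, 53C21, 53C24}
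\keywords{Curvature operator of the second kind, sphere theorem, Bochner technique, rigidity theorem}

\begin{abstract}
We prove that a closed $n$-manifold with $(n+\frac{n-2}{n})$-positive curvature operator of the second kind is finitely covered by a rational homology sphere. The constant is optimal in every dimension and replaces the constant $\frac{n+2}{2}$ of Nienhaus, Petersen and Wink. This establishes a conjecture of X.~Li at the level of rational homology. We also treat the nonnegative case and give a sharp vanishing criterion for each Betti number. The differentiable form of the conjecture remains open. We slightly weaken the best known hypothesis for it and show that two standard methods cannot reach it.
\end{abstract}

\maketitle

\section{Introduction}

Sphere theorems under positivity of the curvature operator have often been proved first for homology, by the Bochner technique, and later up to diffeomorphism, by the Ricci flow \cite{BW08,Brendle08}. This paper concerns the \emph{curvature operator of the second kind} $\Rr$, the action of the curvature tensor on traceless symmetric two-tensors. Let $\lambda_1\le\dots\le\lambda_N$ be its eigenvalues, where $N=\frac{(n-1)(n+2)}{2}$, and let $\lb$ be their average. For real $0\le\alpha\le N$ put
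\[
\Sigma_\alpha=\lambda_1+\dots+\lambda_{\lfloor\alpha\rfloor}+(\alpha-\lfloor\alpha\rfloor)\lambda_{\lfloor\alpha\rfloor+1}.
\]
We call $\Rr$ $\alpha$-positive if $\Sigma_\alpha>0$ at every point, and $\alpha$-nonnegative if $\Sigma_\alpha\ge0$. These conditions weaken as $\alpha$ grows.

Ogiue and Tachibana \cite{OT79} showed that closed manifolds with positive $\Rr$ are real homology spheres, and Nishikawa \cite{Nishikawa86} conjectured that they are diffeomorphic to spherical space forms. Cao, Gursky and Tran \cite{CGT23} proved this assuming two-positivity. Li \cite{Li24} needed only three-positivity and also classified the three-nonnegative case. Cheng and Wang \cite{CW26} have since reached $\frac{10}{3}$ through the PIC1 condition. The two largest constants known to us are the following.

\begin{theorem}\label{thm known}
Let $(M^n,g)$ be a closed Riemannian manifold with $n\ge4$.
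\begin{enumerate}
\item \textup{(Li \cite{Li22})} If $\Rr$ is $4\frac12$-positive, then $M$ has positive isotropic curvature and positive Ricci curvature.
\item \textup{(Nienhaus--Petersen--Wink \cite{NPW23})} If $\Rr$ is $\frac{n+2}{2}$-nonnegative, then $M$ is flat or a rational homology sphere.
\end{enumerate}
\end{theorem}

Part (1) yields a differentiable sphere theorem through the classification of manifolds with positive isotropic curvature, which Brendle and Tsiamis \cite{BT26} have now completed in all dimensions. On the other hand, $\Sp^{n-1}\times\Sp^1$ is $\alpha$-positive for every $\alpha>n+\frac{n-2}{n}$. Li expects this example to mark the true threshold.

\begin{conjecture}[Li \cite{Li22}]\label{conj}
If $(M^n,g)$ is closed and $\Rr$ is $(n+\frac{n-2}{n})$-positive, then $M$ is diffeomorphic to a spherical space form.
\end{conjecture}

The conjecture is known for $n\le4$ \cite{Li22} and for Einstein metrics \cite{LP26}. Its hypothesis implies positive Ricci curvature \cite{Li22}. Our main result is that it also forces the predicted rational homology. All manifolds below are connected.

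\begin{theorem}\label{thm main}
Let $(M^n,g)$, $n\ge4$, be a closed Riemannian manifold with $(n+\frac{n-2}{n})$-positive curvature operator of the second kind. Then the universal cover of $M$ is a closed rational homology sphere. In particular, $b_p(M)=0$ for $0<p<n$, $M$ is orientable if $n$ is odd, and $|\pi_1(M)|\le2$ if $n$ is even.
\end{theorem}

Because of $\Sp^{n-1}\times\Sp^1$, the constant cannot be raised in any dimension. The next theorem describes the borderline case. In dimension four $\mathbb{CP}^2$ occurs as well, and the classification is due to Li \cite{Li25}.

\begin{theorem}\label{thm rigidity}
Let $(M^n,g)$, $n\ge5$, be a closed Riemannian manifold with $(n+\frac{n-2}{n})$-nonnegative curvature operator of the second kind. Then one of the following holds:
\begin{enumerate}
\item $M$ is flat;
\item the universal cover of $M$ is a closed rational homology sphere;
\item the universal cover of $M$ is isometric, up to scaling, to $\Sp^{n-1}\times\R$.
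\end{enumerate}
\end{theorem}

Both theorems come from an estimate that is sharp in each degree. Set
\begin{equation}\label{eq q}
q_p=\frac{p(n-1)}{n-p},\qquad \beta_p=\frac{3n}{2}-q_p .
\end{equation}

\begin{theorem}\label{thm betti}
Let $(M^n,g)$ be a closed Riemannian manifold and $2\le p\le\frac n2$. If
\begin{equation}\label{eq betti}
\Sigma_{\beta_p}\ge-q_p\lb
\end{equation}
everywhere, then all harmonic forms of degrees $p$ and $n-p$ are parallel. If in addition the inequality is strict at some point, then $b_p(M)=b_{n-p}(M)=0$. In particular, $\frac{3n}{2}\frac{n+2}{n+4}$-positivity implies $b_p(M)=0$ for all $2\le p\le n-2$.
\end{theorem}

The product $\mathbb T^p\times\Sp^{n-p}$ satisfies \eqref{eq betti} with equality, so the coefficient $q_p$ is optimal. The constant $\frac{3n}{2}\frac{n+2}{n+4}$ was obtained in \cite{NPW23} for Einstein metrics. For general metrics, the constant there for $p=2$ is about $\frac{3n}{4}$. The case $p=\frac n2$ of \eqref{eq betti} is in \cite{Li25}.

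We deduce Theorem \ref{thm main} from a comparison with the cylinder. On $\Sp^{n-1}\times\R$ one has $\Sigma_\alpha=c(\alpha)\lb$, where
\[
c(\alpha)=-1\ \ (1\le\alpha\le n),\qquad c(\alpha)=-1+\tfrac{n(\alpha-n)}{n-2}\ \ (n\le\alpha\le N).
\]
Note that $c(n+\frac{n-2}{n})=0$ and $c(N)=N$.

\begin{theorem}\label{thm cone}
Let $n\ge4$ and $\frac{n+2}{4}\le\alpha<N$. If a closed Riemannian $n$-manifold satisfies $\Sigma_\alpha>c(\alpha)\lb$ everywhere, then its universal cover is a closed rational homology sphere.
\end{theorem}

This is sharp for each such $\alpha$. Li \cite{Li25} introduced these conditions and, for $n\ge5$, proved the case $\alpha=\frac{n+2}{2}$.

Our starting point is the Bochner formula and the weight principle of \cite{NPW23}. That formula contains a Ricci term, and estimating it separately from the main term loses too much in low degrees. Li and Petersen \cite{LP26} absorb it by replacing $\Rr$ with a shifted operator, which changes the hypothesis. We keep $\Rr$ and show that the Ricci term can be added to the main term \emph{without increasing the largest weight}. Joint estimates of weights were used for Weyl tensors in \cite{LP26}, and the freedom in choosing weights was exploited for the operator of the first kind by Wink \cite{Wink26}.

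We do not prove Conjecture \ref{conj}, and we do not raise the constant $4\frac12$ in the differentiable theorem. In that direction we have only the following modest extension, which comes from a closer reading of the computation in \cite{Li22}.

\begin{theorem}\label{thm diffeo}
Let $(M^n,g)$, $n\ge7$, be a closed Riemannian manifold with $3\Sigma_3+\Sigma_9>0$. Then $M$ has positive isotropic curvature and positive Ricci curvature, and its universal cover is diffeomorphic to $\Sp^n$.
\end{theorem}

The hypothesis follows from $4\frac12$-positivity, and it admits curvature tensors that are not five-nonnegative. Proposition \ref{prop limits} shows that neither positive isotropic curvature nor an invariant cone of nonnegative Ricci curvature can give the conjecture in high dimensions.

Section 2 fixes notation, and Section 3 contains the main estimate. Section 4 carries out the comparison with the cylinder. Theorems \ref{thm main}--\ref{thm cone} are proved in Section 5, and Section 6 deals with the differentiable statement.

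\section{The curvature operator of the second kind}

Let $R$ be an algebraic curvature tensor on a Euclidean space $(V,g)$ of dimension $n\ge4$, with $R_{ijij}=1$ on the unit sphere, and let $S$ be its scalar curvature. The space $S^2(V)$ of symmetric two-tensors carries the inner product $\tr(\vp\psi)$ and the symmetric bilinear form
\[
\Rb(\vp,\psi)=\sum_{i,j,k,l}R_{iklj}\vp_{ij}\psi_{kl}.
\]
The curvature operator of the second kind $\Rr$ is the restriction of $\Rb$ to the traceless tensors $S^2_0(V)$. We identify quadratic forms with self-adjoint operators.

For an orthonormal basis $\{e_a\}$ and $a\ne b$, put $\psi_{ab}=\frac1{\sqrt2}(e_a\otimes e_b+e_b\otimes e_a)$. The definition gives
\begin{equation}\label{eq basic}
\begin{gathered}
\Rb(\psi_{ab},\psi_{ab})=R_{abab},\qquad \Rb(e_a\otimes e_a,e_a\otimes e_a)=0,\\
\Rb(g,\vp)=-\langle\Ric,\vp\rangle .
\end{gathered}
\end{equation}
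Hence $\tr\Rr=\frac S2+\frac Sn$ and $\lb=\frac{S}{n(n-1)}$. Also $\Rr=0$ implies $R=0$.

The function $\alpha\mapsto\Sigma_\alpha$ is convex, with $\Sigma_0=0$ and $\Sigma_N=N\lb$. In particular, $\Sigma_\alpha/\alpha$ is nondecreasing and at most $\lb$.

For a quadratic form $\Phi$ on $S^2_0(V)$, write $\langle\Rr,\Phi\rangle=\tr(\Rr\Phi)$. This equals $\Rr(\psi,\psi)$ when $\Phi=\langle\cdot,\psi\rangle^2$. We use the weight principle of \cite{NPW23} in the following form.

\begin{lemma}\label{lem weight}
If $0\le\Phi(\vp)\le\kappa|\vp|^2$ for all $\vp$, where $\kappa>0$, and $\tr\Phi=\beta\kappa$, then $\langle\Rr,\Phi\rangle\ge\kappa\Sigma_\beta$.
\end{lemma}

\begin{proof}
Let $\{\vp_i\}$ be an orthonormal eigenbasis of $\Rr$. The numbers $w_i=\Phi(\vp_i)/\kappa$ lie in $[0,1]$ and sum to $\beta$. Among all such weights, the least value of $\sum w_i\lambda_i$ is $\Sigma_\beta$.
\end{proof}

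\begin{example}\label{ex product}
Consider $\mathbb T^p\times\Sp^{n-p}$ with $1\le p\le\frac n2$. The operator $\Rr$ equals $1$ on the traceless tensors of the sphere factor. It equals $-\frac{p(n-p-1)}{n}=-q_p\lb$ on the traceless combination of the two factor metrics. It vanishes on the remaining space, which has dimension $p(n-p)+\frac{(p-1)(p+2)}{2}$. For $p=1$ this gives $\Sigma_\alpha=c(\alpha)\lb$. For $p\ge2$ the kernel has dimension at least $2n-2>\beta_p$, so $\Sigma_{\beta_p}=-q_p\lb$.
\end{example}

\section{The Weitzenb\"ock curvature}

Let $\omega$ be a unit $p$-form, where the forms $e_{i_1}\wedge\dots\wedge e_{i_p}$ with $i_1<\dots<i_p$ are orthonormal. Write $\iota_i$ for interior multiplication by $e_i$, and set
\[
\gamma_{ij}=\langle\iota_i\omega,\iota_j\omega\rangle,\qquad
\Gamma_{ijkl}=\langle\iota_j\iota_i\omega,\iota_l\iota_k\omega\rangle .
\]
The matrix $\gamma$ is positive semidefinite with trace $p$. The curvature term in the Weitzenb\"ock formula on $p$-forms is the quadratic form whose value at $\omega$ is
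\begin{equation}\label{eq W}
\W(\omega)=\langle\Ric,\gamma\rangle-\tfrac12\sum_{i,j,k,l}R_{ijkl}\Gamma_{ijkl}.
\end{equation}
It is invariant under the Hodge star and equals $p(n-p)$ on the unit sphere. A symmetric two-tensor acts on forms by $\vp\omega=\sum\vp_{ij}\,e_i\wedge\iota_j\omega$, and we put $\Phi_\omega(\vp)=|\vp\omega|^2$.

The next identity is \cite[Proposition 2.1]{NPW23}. We include a proof to fix the normalization.

\begin{proposition}\label{prop NPW}
For every unit $p$-form $\omega$,
\begin{equation}\label{eq NPW}
\tfrac32\W(\omega)=\langle\Rr,\Phi_\omega\rangle+\frac{n-2p}{n}\langle\Ric,\gamma\rangle+\frac{p^2}{n^2}S .
\end{equation}
\end{proposition}

\begin{proof}
The anticommutation relations for exterior and interior multiplication give, for every $\vp\in S^2(V)$,
\[
|\vp\omega|^2=\tr(\gamma\vp^2)+\sum\vp_{ij}\vp_{kl}\Gamma_{ikjl}.
\]
Pairing this quadratic form with $\Rb$ on $S^2(V)$ amounts to replacing $\vp_{ij}\vp_{kl}$ by $\frac12(R_{iklj}+R_{ilkj})$. The first term contributes $\frac12\langle\Ric,\gamma\rangle$.

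For the second term, write $X=\sum R_{ijkl}\Gamma_{ijkl}$. Then $\sum R_{iklj}\Gamma_{ikjl}=-X$. Since $\Gamma_{ikjl}$ is skew in $i,k$ and the first Bianchi identity gives $R_{ilkj}-R_{klij}=R_{iklj}$, we also have $\sum R_{ilkj}\Gamma_{ikjl}=-\frac12X$. Thus
\[
\langle\Rb,\Phi_\omega\rangle=\tfrac12\langle\Ric,\gamma\rangle-\tfrac34X=\tfrac32\W(\omega)-\langle\Ric,\gamma\rangle .
\]
Let $\pi$ be the orthogonal projection onto $S^2_0(V)$. As $g\omega=p\omega$ and $\langle\vp\omega,\omega\rangle=\langle\gamma,\vp\rangle$,
\[
\Phi_\omega(\pi\vp)=\Phi_\omega(\vp)-\tfrac{2p}{n}\langle g,\vp\rangle\langle\gamma,\vp\rangle+\tfrac{p^2}{n^2}\langle g,\vp\rangle^2 .
\]
Now use $\langle\Rr,\Phi_\omega\rangle=\langle\Rb,\Phi_\omega\circ\pi\rangle$ and \eqref{eq basic}.
\end{proof}

For the rest of this section assume $2\le p\le\frac n2$, and put
\[
\kappa=\frac{p(n-p)}{n},\qquad \theta=\frac{2(n-2p)}{n}.
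\]
Then $0\le\theta\le\kappa$ and $\frac{p^2}{n^2}S=\kappa q_p\lb$. The new ingredient is the following inequality. What matters is that a single $t$ serves for all subsets.

\begin{lemma}\label{lem key}
Let $\mu_1,\dots,\mu_n$ be real numbers with sum zero. There is $t\in\R$ such that every $I\subset\{1,\dots,n\}$ with $|I|=p$ satisfies
\begin{equation}\label{eq key}
\Big(\sum_{i\in I}\mu_i\Big)^2+\theta\sum_{i\in I}(\mu_i-t)^2\le\kappa\sum_{i=1}^n\mu_i^2 .
\end{equation}
\end{lemma}

\begin{proof}
For a nonempty set $A$ of indices, let $m_A$ be the mean of the $\mu_i$ over $A$, and let $v_A=\sum_{i\in A}(\mu_i-m_A)^2$. Since $m_{I^c}=-\frac{p}{n-p}m_I$, we have
\[
\sum_{i=1}^n\mu_i^2=v_I+v_{I^c}+\frac{pn}{n-p}\,m_I^2 .
\]
Therefore \eqref{eq key} is equivalent to
\[
\theta\big(v_I+p(m_I-t)^2\big)\le\kappa(v_I+v_{I^c}).
\]
If $n=2p$, then $\theta=0$ and any $t$ works. Assume $n>2p$. As $\theta\le\kappa$, it suffices to find $t$ with
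\[
|m_I-t|\le r_I:=\Big(\frac{n-p}{2(n-2p)}\,v_{I^c}\Big)^{1/2}\quad\text{for all }I .
\]
Finitely many intervals of $\R$ that meet pairwise have a common point. So we need only show that $|m_I-m_J|\le r_I+r_J$ for distinct $p$-element sets $I$ and $J$.

Let $k=|J\setminus I|=|I\setminus J|$ and $L=(I\cup J)^c$. Then $1\le k\le p$ and $|L|=n-p-k\ge n-2p>0$. The set $I^c$ is the disjoint union of $J\setminus I$ and $L$, so
\[
v_{I^c}\ge\frac{k(n-p-k)}{n-p}(m_{J\setminus I}-m_L)^2\ge\frac{k(n-2p)}{n-p}(m_{J\setminus I}-m_L)^2 .
\]
Because $k\le p$ and $p\ge2$, we have $\frac k2\ge\frac{k^2}{p^2}$. It follows that
\[
r_I\ge\frac kp\,|m_{J\setminus I}-m_L|,\qquad\text{and symmetrically}\qquad r_J\ge\frac kp\,|m_{I\setminus J}-m_L| .
\]
Since $m_J-m_I=\frac kp(m_{J\setminus I}-m_{I\setminus J})$, the triangle inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop main}
Let $2\le p\le\frac n2$, and let $\omega$ be a unit $p$-form. Then
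\begin{equation}\label{eq main}
\tfrac32\W(\omega)\ge\kappa\big(\Sigma_{\beta_p}+q_p\lb\big).
\end{equation}
If $\Ric\ge0$, then also
\begin{equation}\label{eq second}
\tfrac32\W(\omega)\ge\kappa\big(\Sigma_{\frac{n+2}{2}}+q_p\lb\big).
\end{equation}
\end{proposition}

\begin{proof}
Choose an orthonormal basis $\{e_a\}$ that diagonalizes $\gamma$, with eigenvalues $\gamma_a\ge0$. Define
\[
\Psi(\vp)=\sum_{a\ne b}\gamma_a\vp_{ab}^2=\frac12\sum_{a<b}(\gamma_a+\gamma_b)\langle\vp,\psi_{ab}\rangle^2 .
\]
By \eqref{eq basic},
\[
\langle\Rr,\Psi\rangle=\frac12\sum_{a<b}(\gamma_a+\gamma_b)R_{abab}=\frac12\langle\Ric,\gamma\rangle .
\]
With $\Phi=\Phi_\omega+\theta\Psi$, formula \eqref{eq NPW} becomes
\begin{equation}\label{eq identity}
\tfrac32\W(\omega)=\langle\Rr,\Phi\rangle+\kappa q_p\lb .
\end{equation}
The form $\Phi$ is nonnegative and does not depend on $R$. Evaluating \eqref{eq identity} and \eqref{eq NPW} on the unit sphere, where $\Rr$ is the identity, gives
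\[
\tr\Phi=\kappa\beta_p,\qquad \tr\Phi_\omega=\kappa\,\tfrac{n+2}{2}
\]
for the traces over $S^2_0(V)$.

We claim that $\Phi(\vp)\le\kappa|\vp|^2$ for every $\vp\in S^2_0(V)$. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $\vp$, and take $t$ from Lemma \ref{lem key}. The form $\Psi$ involves only off-diagonal entries, so
\[
\Psi(\vp)=\Psi(\vp-tg)\le\sum_{a,b}\gamma_a(\vp-tg)_{ab}^2=\tr\big(\gamma(\vp-tg)^2\big).
\]
The right side is independent of the basis. We compute it in an orthonormal eigenbasis $\{f_i\}$ of $\vp$. Write $\omega=\sum_{|I|=p}\omega_If_I$, where $f_I$ is the wedge product of the $f_i$ with $i\in I$. Then $\vp f_I=(\sum_{i\in I}\mu_i)f_I$ and $\gamma(f_i,f_i)=\sum_{I\ni i}\omega_I^2$. Hence, by \eqref{eq key},
\[
\Phi(\vp)\le\sum_I\omega_I^2\Big[\Big(\sum_{i\in I}\mu_i\Big)^2+\theta\sum_{i\in I}(\mu_i-t)^2\Big]\le\kappa|\vp|^2 .
\]
This proves the claim. Lemma \ref{lem weight} and \eqref{eq identity} now give \eqref{eq main}.

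If $\Ric\ge0$, discard the Ricci term in \eqref{eq NPW} and apply Lemma \ref{lem weight} to $\Phi_\omega\le\Phi$. This gives \eqref{eq second}.
\end{proof}

\section{Comparison with the cylinder}

Put $F(\alpha)=\Sigma_\alpha-c(\alpha)\lb$. This function is convex on $[1,n]$ and on $[n,N]$, and $F(N)=0$.

We first record that, for $1\le\alpha<N$,
\begin{equation}\label{eq scalar}
F(\alpha)\ge0\quad\Longrightarrow\quad \lb>0\ \text{ or }\ R=0 .
\end{equation}
Indeed, $\alpha\lb\ge\Sigma_\alpha\ge c(\alpha)\lb$ and $c(\alpha)<\alpha$, so $\lb\ge0$. If $\lb=0$, then $\Sigma_\alpha=\alpha\lb$. Since $\alpha<N$, all eigenvalues are then equal, and so they vanish.

The following lemma, which handles degree one, is due to Li \cite{Li22,Li25}.

\begin{lemma}\label{lem ricci}
If $\Ric(e_1,e_1)\le0$ for a unit vector $e_1$, then $F(\alpha)\le0$ for $1\le\alpha<N$. If $\Ric(e_1,e_1)<0$, then $F(\alpha)<0$ in this range.
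\end{lemma}

\begin{proof}
Let $\rho=\Ric(e_1,e_1)$ and $\vp_1=\sqrt{\frac{n}{n-1}}\,(e_1\otimes e_1-\frac1ng)$. The tensors $\vp_1,\psi_{12},\dots,\psi_{1n}$ are an orthonormal basis of a subspace $U\subset S^2_0(V)$. By \eqref{eq basic},
\begin{equation}\label{eq U}
\Rr(\vp_1,\vp_1)=\tfrac{2}{n-1}\rho-\lb,\qquad \tr_U\Rr=\tfrac{n+1}{n-1}\rho-\lb .
\end{equation}
Thus $F(1)\le\frac{2}{n-1}\rho$ and $F(n)\le\frac{n+1}{n-1}\rho$. Both assertions follow by convexity.
\end{proof}

\begin{proposition}\label{prop compare}
Suppose that $\lb>0$ and $\Ric\ge0$, and that $\W(\omega)\le0$ for a unit $p$-form $\omega$ with $2\le p\le n-2$. Then $F(\alpha)\le0$ for $\frac{n+2}{4}\le\alpha<N$, with strict inequality if $n\ge5$.
\end{proposition}

\begin{proof}
Using the Hodge star we may assume $p\le\frac n2$. We also scale so that $\lb=1$. Write $q=q_p$ and $\beta=\beta_p$, and note that $2<q\le n-1$. Proposition \ref{prop main} gives
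\[
\Sigma_{\frac{n+2}{2}}\le-q,\qquad\Sigma_\beta\le-q .
\]
The first inequality implies $\Sigma_{\frac{n+2}{4}}\le-\frac q2<-1$, that is, $F(\frac{n+2}{4})<0$. By convexity, it remains to show that $F(n)=\Sigma_n+1\le0$, strictly if $n\ge5$.

If $\beta\ge n$, then $\beta<\frac{3n}{2}$ gives $\Sigma_n\le\frac n\beta\Sigma_\beta\le-\frac23q<-1$.

If $\beta<n$, convexity of $\alpha\mapsto\Sigma_\alpha$ on $[\beta,N]$ gives
\[
(N-\beta)\Sigma_n\le-(N-n)q+(n-\beta)N .
\]
Substituting $\beta=\frac{3n}{2}-q$ and then using $q\le n-1$, we obtain
\begin{align*}
(N-\beta)(\Sigma_n+1)&\le(n+1)q-\frac{(n-2)N}{2}-\frac{3n}{2}\\
&\le-\frac{(n+1)(n-2)(n-4)}{4}.
\end{align*}
The last expression is zero for $n=4$ and negative for $n\ge5$.
\end{proof}

\section{Proofs of the sphere and rigidity theorems}

We use Bochner's theorem in its usual form. If $\W\ge0$ on $p$-forms on a closed manifold, then harmonic $p$-forms are parallel. If moreover $\W$ is positive definite at one point, then $b_p=0$.

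\begin{proof}[Proof of Theorem \ref{thm betti}]
The first two assertions follow from \eqref{eq main} and the invariance of $\W$ under the Hodge star. For the last one, convexity gives
\[
\Sigma_{\beta_p}+q_p\lb=\Sigma_{\beta_p}+\frac{q_p}{N}\Sigma_N\ge\Big(1+\frac{q_p}{N}\Big)\Sigma_{\alpha_p},\qquad \alpha_p=\frac{3n/2}{1+q_p/N}.
\]
Since $\frac{q_p}{N}\le\frac{n-1}{N}=\frac{2}{n+2}$, we have $\alpha_p\ge\frac{3n}{2}\frac{n+2}{n+4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cone}]
We are given $F(\alpha)>0$ at each point. By \eqref{eq scalar} and Lemma \ref{lem ricci}, $\lb>0$ and $\Ric>0$. The universal cover $\widetilde M$ is therefore closed, and $b_1(\widetilde M)=b_{n-1}(\widetilde M)=0$. By Proposition \ref{prop compare}, $\W$ is positive definite in degrees $2\le p\le n-2$. So the remaining intermediate Betti numbers of $\widetilde M$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
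Apply Theorem \ref{thm cone} with $\alpha=n+\frac{n-2}{n}$, where $c(\alpha)=0$. The real cohomology of $M$ injects into that of $\widetilde M$, so $b_p(M)=0$ for $0<p<n$.

A nontrivial deck transformation has no fixed point, so by the Lefschetz theorem it has degree $(-1)^{n+1}$. For odd $n$ this means that $M$ is orientable. For even $n$ the degree embeds $\pi_1(M)$ in $\{\pm1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rigidity}]
Let $\alpha_0=n+\frac{n-2}{n}$, so that $F(\alpha_0)\ge0$, and assume that $M$ is not flat. Lemma \ref{lem ricci} gives $\Ric\ge0$. By \eqref{eq scalar} and Proposition \ref{prop compare}, at each point either $R=0$ or $\W$ is positive definite in degrees $2\le p\le n-2$. The second case occurs somewhere.

If $\pi_1(M)$ is finite, then $\widetilde M$ is closed and these Betti numbers vanish. Also $b_1(\widetilde M)=b_{n-1}(\widetilde M)=0$, so (2) holds.

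If $\pi_1(M)$ is infinite, the splitting theorem \cite{CG71} gives $\widetilde M=M'\times\R$. The rigidity of such products is treated in \cite{Li24b}; here is a direct argument. At any point, let $e_1$ be the unit vector tangent to the line. Then \eqref{eq U} gives $\tr_U\Rr=-\lb$ and $F(n)\le0$. As $F$ is convex on $[n,N]$, with $F(N)=0$ and $F(\alpha_0)\ge0$, it vanishes on that interval. Thus $\lambda_{n+1}=\dots=\lambda_N$ and $\Sigma_n=\tr_U\Rr$.

The trace of $\Rr$ over $U^\perp=S^2_0(e_1^\perp)$ is therefore $(N-n)\lambda_N$. Since $\lambda_N$ is the largest eigenvalue, $\Rr(\vp,\vp)=\lambda_N|\vp|^2$ on $U^\perp$. By \eqref{eq basic}, all sectional curvatures of $M'$ at the point equal $\lambda_N$. By Schur's lemma $M'$ has constant curvature, which is positive because $M$ is not flat and $\Ric\ge0$. Hence (3) holds.
\end{proof}

\section{The differentiable statement}

\begin{proof}[Proof of Theorem \ref{thm diffeo}]
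Let $e_1,\dots,e_4$ be an orthonormal frame spanning a subspace $E$. Put
\[
X=R_{1313}+R_{1414}+R_{2323}+R_{2424},\qquad Y=R_{1212}+R_{3434}.
\]
Let $U'\subset S^2_0(E)$ be spanned by the orthonormal tensors
\[
\tfrac12(e_1\otimes e_1+e_2\otimes e_2-e_3\otimes e_3-e_4\otimes e_4),\quad
\tfrac1{\sqrt2}(\psi_{14}-\psi_{23}),\quad\tfrac1{\sqrt2}(\psi_{13}+\psi_{24}).
\]
As computed in \cite[Section 3]{Li22},
\[
\tr_{U'}\Rr=X-\tfrac12Y-3R_{1234},\qquad \tr_{S^2_0(E)}\Rr=\tfrac32(X+Y).
\]
These spaces have dimensions $3$ and $9$. Hence
\[
0<3\Sigma_3+\Sigma_9\le3\tr_{U'}\Rr+\tr_{S^2_0(E)}\Rr=\tfrac92(X-2R_{1234}),
\]
and the isotropic curvature is positive.

Next, $3\Sigma_3+\Sigma_9\le18\lb$ gives $\lb>0$. For $n\ge7$ we have $3c(3)+c(9)\le-3+\frac95<0$, so Lemma \ref{lem ricci} gives $\Ric>0$. Thus $\widetilde M$ is closed.

By \cite[Theorem 1.1]{BT26}, a closed manifold with positive isotropic curvature and no nontrivial incompressible $(n-1)$-dimensional space form is diffeomorphic to a connected sum of standard quotients of $\Sp^n$ and $\Sp^{n-1}\times\R$. This applies to the simply connected manifold $\widetilde M$, which is therefore diffeomorphic to $\Sp^n$.
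\end{proof}

By convexity, $4\Sigma_{9/2}\le3\Sigma_3+\Sigma_9$. The next example shows that the new hypothesis is strictly weaker than $4\frac12$-positivity. We write $\mathbf I$ for the curvature tensor of the unit sphere. The Kulkarni--Nomizu product $A\KN g$ has second-kind form $\vp\mapsto2\tr(A\vp^2)$.

\begin{example}\label{ex block}
Let $R_0$ be an Einstein curvature tensor on a four-dimensional subspace $E\subset V$, extended by zero. Let $P$ be the projection onto $E^\perp$, and set $R=R_0+L\,P\KN g$. The form $2\tr(P\vp^2)$ is nonnegative with kernel $S^2_0(E)$, and $\Rr_0$ preserves this kernel. So for large $L$, the nine lowest eigenvalues of $\Rr$ are those of $R_0$ on $E$.

For $R_0$ the curvature of $\Sp^2\times\Sp^2$, they are $-1,0,0,0,0,1,1,1,1$. For small $\varepsilon>0$, the tensor $R+\varepsilon\mathbf I$ then has $3\Sigma_3+\Sigma_9>0$ and $\Sigma_5<0$.
\end{example}

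\begin{proposition}\label{prop limits}
\begin{enumerate}
\item For every $n\ge4$ and $4\frac12<\alpha\le N$, there is an algebraic curvature tensor with $\alpha$-positive $\Rr$ and a negative isotropic curvature.
\item There is a constant $C$ such that, for all large $n$, some solution of Hamilton's ODE $\frac{d}{dt}R=R^2+R^\#$ starts with $C\sqrt n$-positive $\Rr$ and later has a negative Ricci eigenvalue.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). We may assume $\alpha\le9$. In Example \ref{ex block}, take for $R_0$ the curvature of $\mathbb{CP}^2$. Its eigenvalues are $-2$ with multiplicity three and $4$ with multiplicity six \cite{BK78}, so $\Sigma_\alpha=4(\alpha-\frac92)>0$. On $E$ the tensor $R$ agrees with $R_0$, whose isotropic curvature vanishes on a unitary frame $\{e,Je,f,Jf\}$. Hence $R-\varepsilon\mathbf I$ has the required properties for small $\varepsilon>0$.

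(2). Let $m=n-2$. Consider curvature operators that are diagonal in the basis $e_i\wedge e_j$, with
\[
R_{1212}=\sqrt m\,A,\quad R_{1j1j}=B,\quad R_{2j2j}=\sqrt m\,D,\quad R_{jkjk}=G\qquad(j,k\ge3,\ j\neq k).
\]
On diagonal operators the ODE reads $\frac{d}{dt}R_{ijij}=R_{ijij}^2+\sum_{k\ne i,j}R_{ikik}R_{jkjk}$, so this form is preserved. In the time variable $s=mt$, the equations converge locally uniformly, as $m\to\infty$, to
\[
A'=DB,\qquad B'=DA+GB,\qquad D'=DG,\qquad G'=G^2+D^2 .
\]
Start with $B=D=G=1$ and $A=-K$. In the limit system, $D$ and $G$ do not depend on $K$ and are positive on some interval $[0,s_0]$. The equations for $(A,B)$ are linear with nonnegative coefficients, and the solution starting at $(1,0)$ has $B(s_0)>0$. By linearity we can fix $K>0$ so large that the solution starting at $(-K,1)$ has $B(s_0)<0$. By continuous dependence, for large $m$ the true solution has $\Ric(e_1,e_1)=\sqrt m\,A+mB<0$ at $s=s_0$.

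The initial tensor is
\[
\mathbf I+(\sqrt m-1)(e_2\otimes e_2)\KN g-(K+1)\sqrt m\,T,
\]
where $T$ is the curvature tensor of $\Sp^2\times\R^m$ with curved plane spanned by $e_1,e_2$. The second-kind form of the middle term is nonnegative. That of $T$ is at most the projection onto the two-dimensional space of traceless tensors on that plane. Hence $\Sigma_\alpha\ge\alpha-2(K+1)\sqrt m$ for $\alpha\ge2$, and $C=2(K+1)$ works.
\end{proof}

Part (1) shows that $4\frac12$ is the optimal constant for positive isotropic curvature in every dimension, a point left open in \cite{Li22}. By part (2), for large $n$ no set that is invariant under Hamilton's ODE and has nonnegative Ricci curvature contains all the tensors allowed in Conjecture \ref{conj}. Neither statement disproves the conjecture.

\end{document}
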